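# Short-time Laws for Percolation Observables in the Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how the droplet-percolation order parameters of the Ising model depend on the lattice side $L$ at any finite time $t$ of the checkerboard heat-bath evolution, started from independent spins with magnetization $m_0$. In every dimension $d\ge2$ the spanning order parameter equals $\exp[-L/\xi+o(L)]$, and $\xi$ is finite exactly when $m_0$ lies below a percolation threshold $m_c(t)$. Below the threshold the largest-cluster order parameter is asymptotic to $d\,s\ln L/L^d$, where $s$ is a cutoff cluster mass. In two dimensions we prove that $m_c(t)>0$ at all finite times. At the critical temperature $\xi$ and $s$ then grow at least as a power of $t$ and, for small enough $m_0$, more slowly than any exponential. These laws replace the forms fitted by Wanzeller, Mendes and Krein. Their diffusion form fails asymptotically in every dimension, and their nucleation form fails in two dimensions off the threshold.

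## I. Introduction

In equilibrium, the droplets of Coniglio and Klein turn the Ising transition into a percolation transition [1,2]. Cluster observables are also used to follow systems out of equilibrium, for instance near the deconfinement transition of gauge theories. It is therefore important to know what remains of this correspondence at short times.

Wanzeller, Mendes and Krein [3] studied the question by heat-bath simulations at $T_c$ in two and three dimensions. The magnetization showed its usual initial power law, while the two percolation order parameters did not. These were fitted instead by
$$
\Omega=A\,e^{-\tau/t},\qquad \Omega'=B\left(1-e^{-(t/\tau')^{\eta}}\right),\qquad \tau,\tau'\propto L^z,\quad z\approx2. \tag{1}
$$
Later simulations examined the dynamic scaling of droplets in the Ising model [4] and in a gauge model [5], and finite-time percolation after quenches across first-order transitions [6].

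The closest rigorous work is that of Alves, Amir, Baldasso and Teixeira [7]. For continuous-time Glauber dynamics in the plane, they prove that geometric spin clusters at a fixed time have a sharp transition in the initial density, whenever a transition exists. They do not treat droplets, signed order parameters or $d>2$. We follow their strategy of combining a decision-tree inequality with a comparison of pivotal probabilities, the latter going back to Ref. [8].

Here we consider the Hamiltonian
$$
\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y
$$
at inverse temperature $0<\beta<\infty$, on a periodic lattice of even side $L\ge4$ and volume $V=L^d$. Clusters are identified in the box $\{1,\dots,L\}^d$, without the bonds that wrap around. A cluster *spans* if it joins two opposite faces. As in Ref. [3], cluster volumes are counted with the sign of their spins. We denote by $\Omega$ the mean signed fraction of sites in spanning clusters, and by $\Omega'$ the mean signed fraction in the largest cluster, with ties broken at random. The mean magnetization is $M$.

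We find the large-$L$ behavior of $\Omega$ at every finite time and in every dimension, and that of $\Omega'$ throughout the nonpercolating phase. In two dimensions we show that this phase contains all sufficiently small $m_0$, at every time. This proves the inequivalence of magnetic and percolation order parameters observed in Ref. [3], and it corrects the forms (1).

## II. Short-time (checkerboard) dynamics

At $T_c$, the renormalization group predicts $M\sim m_0t^\theta$ for an infinite system and small $m_0$ [9]. We work in the same regime, with $L$ large at given $t$. Constants $c,C>0$ depend only on $d$ and $\beta$ and may change from line to line.

Let $\mathbb L_k$ be the sublattice of sites whose coordinate sum has the parity of $k$. A sweep updates the odd sites and then the even ones, so $t\ge1$ sweeps consist of $n=2t$ half-sweeps. Let $U_{k,x}$ be independent uniform variables on $[0,1]$. The initial spin $X_0(x)$, for $x\in\mathbb L_0$, is $+1$ if $U_{0,x}\le(1+m)/2$ and $-1$ otherwise. The initial odd spins are overwritten before they are used. For $1\le k\le n$ and $x\in\mathbb L_k$,
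$$
X_k(x)=+1\iff U_{k,x}\le p\Big(\sum_{y\sim x}X_{k-1}(y)\Big),\qquad p(h)=\frac1{1+e^{-2\beta h}} .
$$
The configuration at time $t$ is $S=(X_{n-1},X_n)$. Each update has either outcome with probability at least $\varepsilon=p(-2d)$.

Each edge is *marked* independently with probability $q$. Droplets are the components formed by marked edges between equal spins, with $q=q_0=1-e^{-2\beta}$. In the proofs we also let $q$ vary in $[q_0,q_0+2\Delta]$, where $\Delta=(1-q_0)/4$.

An edge is *open* if it is marked and both its spins are $+1$. We write $x\leftrightarrow y$ for connection by open edges, $\mathcal C_x$ for the open cluster of $x$, and $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$. Distances are in the sup norm. Three properties are used throughout.

- **Symmetry.** The law is invariant under lattice symmetries that preserve parity. Minus clusters at $m$ have the law of plus clusters at $-m$.
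- **Positive association.** Open edges are monotone functions of independent variables, so increasing events are positively correlated (Harris's inequality [10]). In particular, each edge is open with probability at least $c_1=q_0\varepsilon^2$.
- **Finite range.** $S_x$ depends only on variables within distance $n$ of $x$. An event in a cube with at most $L-2n$ sites per side thus has the same probability on the periodic lattice as on $\mathbb Z^d$.

The main tool compares the effects of perturbations made at different times. Let $F$ depend on finitely many spins and marks and be nondecreasing in the spins. Let $f(S)$ be its average over the marks, and let $\nabla_xf$ be the value of $f$ at $S_x=+1$ minus its value at $S_x=-1$. Put
$$
N=\sum_x\mathbb E\,\nabla_xf(S).
$$
Let $I_k$ be the sum over $x\in\mathbb L_k$ of the mean change in $F$ when the outcome $X_k(x)$ is forced from $-1$ to $+1$, all other variables being kept. Then $\partial_m\mathbb EF=I_0/2$.

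**Lemma 1.** Uniformly in $m$, $q$ and $L$, we have $I_n\le N$ and
$$
e^{-C(n-k)}N\le I_k\le e^{C(n-k)}N\qquad(0\le k<n).
$$

*Proof.* The first bound holds because $I_n$ is the part of $N$ coming from $\mathbb L_n$. For $k<n$, the function $g_k(\sigma)=\mathbb E[f(S)\mid X_k=\sigma]$ is nondecreasing, and $I_k=\sum_x\mathbb E\nabla_xg_k(X_k)$.

Fix $\sigma$ and $x$. Let $Q$ be the product law of $X_{k+1}$ given $X_k=\sigma$. Let $Q_\lambda$ be the same law with $\sigma(x)$ replaced by $\lambda\in[-1,1]$ in the local fields $h_y$. Then
$$
\frac{d}{d\lambda}Q_\lambda g=\sum_{y\sim x}p'(h_y)\,Q_\lambda\nabla_yg .
$$
Here $c\le p'\le C$. The two laws differ only at the $2d$ neighbors of $x$, so $\varepsilon^{2d}Q\le Q_\lambda\le\varepsilon^{-2d}Q$. Writing $\asymp$ for equality up to factors $c$ and $C$, we obtain for nondecreasing $g$
$$
(Q_1-Q_{-1})g\asymp\sum_{y\sim x}Q\nabla_yg. \tag{2}
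$$
For $k\le n-2$, take $g=g_{k+1}$, average over $\sigma$ and sum over $x$. This gives $I_k\asymp I_{k+1}$. For $k=n-1$, checking the two values of $\sigma(x)$ shows that
$$
\nabla_xg_{n-1}(\sigma)=(Q_1-Q_{-1})f(\sigma,\cdot)+Q_{-\sigma(x)}\nabla_xf(\sigma,\cdot).
$$
By (2), the first term contributes the even part of $N$, up to constants. The second contributes the odd part. Hence $I_{n-1}\asymp N$. ∎

Now let $F$ be the indicator of an increasing event determined by finitely many open edges, and let $P$ be its probability. A mark or an update is *pivotal* if switching its outcome changes $F$. The expected number of pivotal variables is $\mathcal I=\sum_kI_k+\partial_qP$.

**Lemma 2.** We have $\partial_qP\asymp N$. Consequently
$$
\partial_mP\le\mathcal I\le e^{Ct}\min(\partial_mP,\partial_qP). \tag{3}
$$

*Proof.* If a marked edge is pivotal, turning either endpoint to $-1$ destroys the event. Thus $q\,\partial_qP\le dN$.

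For the converse, condition on $X_{n-2}$ and on all final spins except $S_x$. Changing $S_x$ alters at most $2d+1$ factors in the weight of the configuration, so $S_x=+1$ has conditional probability at least $\varepsilon^{2d+1}/2$. Therefore $\mathbb E\nabla_xf\le C\,\mathbb E[\mathbf 1_{S_x=+1}\nabla_xf]$.

When $S_x=+1$, reversing $S_x$ has the same effect on the open edges as erasing the marks at $x$. Erase them one at a time. If the event is lost, one mark is pivotal once the earlier ones have been erased. Conditioning those to be absent costs at most a factor $(1-q)^{-2d}$. Summing over $x$ gives $N\le C\partial_qP$, and (3) follows from Lemma 1. ∎

We combine (3) with two general inequalities for independent variables. The first is the tensorization of entropy [11], $\mathrm{Ent}(F)\le\sum_i\mathbb E\,\mathrm{Ent}_i(F)$. Here $\mathrm{Ent}(F)=P\ln(1/P)$. The single-variable entropy $\mathrm{Ent}_i(F)$ is at most $1/e$, and it vanishes unless variable $i$ is pivotal. Hence
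$$
P\ln(1/P)\le\mathcal I. \tag{4}
$$

The second is the OSSS inequality [12]. If a randomized algorithm determines $F$ and reads each variable with probability at most $\delta$, then $P(1-P)\le\delta\,\mathcal I$.

On $\mathbb Z^d$, let $u_R=\mathbb P(0\leftrightarrow\partial\Lambda_R)$, with $u_0=1$, and let $\Sigma_R=\sum_{i<R}u_i$. By positive association, any site is connected to distance $i\ge1$ with probability at most $u_{i-1}/c_1$.

To decide the event $\{\Lambda_r\leftrightarrow\partial\Lambda_R\}$, choose $j$ uniformly in $\{r+1,\dots,R\}$ and explore the open clusters of $\partial\Lambda_j$ inside $\Lambda_R$. A variable is read only if some site within distance $n+1$ of it lies on $\partial\Lambda_j$ or is connected to it. Averaging over $j$, as in Ref. [13], gives for this event
$$
P(1-P)\le Cn^d\,\frac{\Sigma_R}{R-r}\,\mathcal I. \tag{5}
$$

We also need a standard finite-size criterion. Let $\mathcal A_R=\{\Lambda_R\leftrightarrow\partial\Lambda_{2R}\}$ and $v_k=\max_x\mathbb P(|\mathcal C_x|\ge k)$.

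**Lemma 3.** There is $\delta_d>0$ with the following property. If $\mathbb P(\mathcal A_R)<\delta_d$ for some even $R\ge n$, then $v_k\le\exp[-k/(2R+1)^d]$ for all $k>(4R+1)^d$.

*Proof.* Call $y\in\mathbb Z^d$ bad if the translate of $\mathcal A_R$ by $Ry$ occurs. These events are independent at mutual distance at least $7$. A cluster of at least $k>(4R+1)^d$ sites makes $y$ bad whenever it meets $Ry+\Lambda_R$. It therefore produces a connected set of $j=\lceil k/(2R+1)^d\rceil$ bad points containing a prescribed point. There are at most $C^j$ such sets, and each is entirely bad with probability at most $\delta_d^{\,j/7^d}$. Choose $\delta_d$ so that the product is at most $e^{-j}$. ∎

## III. Rigorous results

Take $q=q_0$ and $m=m_0\in(0,1)$, unless stated otherwise. Let $P_L$ be the probability that some plus cluster spans. Define the threshold
$$
m_c(t)=\inf\{m\in[-1,1]:\ \mathbb P_m(0\leftrightarrow\infty)>0\},
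$$
with $m_c(t)=1$ if the set is empty.

**Theorem 1.** Let $d\ge2$, at any temperature.

(a) For all $L$ and $t$,
$$
\tfrac12\,m_0e^{-Ct}V^{-2}P_L\le\Omega\le P_L,\qquad P_L\ge e^{-CL}. \tag{6}
$$

(b) There is $\xi=\xi(t,m_0)\in[c,\infty]$ such that, as $L\to\infty$,
$$
\Omega=\exp[-L/\xi+o(L)]. \tag{7}
$$
Moreover, $\xi<\infty$ if and only if $m_0<m_c(t)$.

(c) The limit $1/s=-\lim_k k^{-1}\ln v_k$ exists, and $s\ge\xi$. If $m_0<m_c(t)$, then $s<\infty$ and, as $L\to\infty$,
$$
\Omega'=\big(d\,s+o(1)\big)\frac{\ln L}{L^d}. \tag{8}
$$

(d) At $T_c$, $m_c(t)\le\tanh(2d\beta_c)$ for every $t$.

**Theorem 2.** Let $d=2$, at any temperature.

(a) For every $t$, $m_c(t)>e^{-Ct}$. If $m_0\le e^{-Ct}$, then $\xi\le s\le e^{Ct}$.

(b) If $m_0>m_c(t)$, then $\Omega$ and $\Omega'$ converge as $L\to\infty$ to the mean density $\rho>0$ of sites in infinite plus clusters.

For the last result, consider the dynamics in $\Lambda_{4\ell}$ with frozen minus boundary spins, where $\ell$ is even and larger than a fixed constant. Let $t_\ell$ be the number of sweeps needed to come within total-variation distance $c_0$ of equilibrium from every initial state. The constant $c_0$ is fixed in the proof.

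**Theorem 3.** Let $d=2$ and $T=T_c$. There is a constant $z_+$ with $t_\ell\le\ell^{z_+}$, and the following hold.

(a) If $t\ge t_\ell$, then for every $m_0$,
$$
\xi\ge c\,\ell,\qquad s\ge c\,\ell^{15/8},\qquad P_L\ge e^{-CL/\ell}\quad(L\ge10\ell).
$$
In particular, $\xi\ge c\,t^{1/z_+}$ and $s\ge c\,t^{15/(8z_+)}$.

(b) Theorem 2(a) holds with $Ct$ replaced by $Ct^b$, where $b=z_+/(z_++1)<1$.

**Proof of Theorem 1(a).** Let $W^\pm$ be the number of sites in spanning clusters of sign $\pm$. Put $F=W^+-W^-$, so that $\Omega=\mathbb EF/V\le P_L$. Opening a straight line of edges gives $P_L\ge c_1^L$.

The function $F$ is nondecreasing in the spins. It drops by at least one if a site of a spanning plus cluster is reversed. Hence $N\ge P_L$, and Lemma 1 gives $\partial_m\mathbb EF\ge e^{-Ct}P_L(m)$. Since $\mathbb EF=0$ at $m=0$,
$$
V\Omega\ge e^{-Ct}\int_0^{m_0}P_L(m)\,dm .
$$
For $m_0(1-1/V)\le m\le m_0$, the initial law at $m$ has density at least $(1-1/(2V))^V\ge1/2$ with respect to the law at $m_0$. On this interval $P_L(m)\ge P_L(m_0)/2$, which proves (6). ∎

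**Proof of Theorem 1(b).** We adapt the subadditivity arguments of independent percolation [14]. On $\mathbb Z^d$, the sequence $a_j=\mathbb P(0\leftrightarrow2je_1)$ satisfies $a_{i+j}\ge a_ia_j$ and $a_j\ge c_1^{2j}$. Thus $1/\xi=-\lim_j(2j)^{-1}\ln a_j$ exists, $\xi\ge c$, and $a_j\le e^{-2j/\xi}$.

Suppose $|x_1-y_1|=j$. Let $x'$ be the reflection of $x$ in the hyperplane through $y$ normal to $e_1$. Then $\mathbb P(x\leftrightarrow y)^2\le\mathbb P(x\leftrightarrow x')\le a_j/c_1^2$, where the last factor pays for moving both endpoints to even sites. By symmetry between the axes,
$$
\mathbb P(x\leftrightarrow y)\le c_1^{-1}e^{-|x-y|/\xi}. \tag{9}
$$

Stop a spanning path when its diameter first equals $L-2n-1$. It then lies in a cube to which the finite-range property applies. Summing (9) over the position of the cube and over two extreme sites gives
$$
P_L\le c_1^{-1}L^{3d}e^{-(L-2n-1)/\xi}.
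$$
Conversely, given $\delta>0$, choose $j$ and $D$ such that $0$ is connected to $2je_1$ inside $\Lambda_D$ with probability at least $e^{-2j(1/\xi+\delta)}$. Chain translates of this event across the box, and complete the two ends with a bounded number of open edges. Positive association gives $\liminf L^{-1}\ln P_L\ge-1/\xi-\delta$. Together with (6), this proves (7).

It remains to identify the threshold. For $R\ge1$ we have $1-u_R\ge\varepsilon$. Equations (3) and (5), with $r=0$, therefore yield
$$
\partial_mu_R\ge e^{-Ct}\frac{R}{\Sigma_R}u_R .
$$
We use Lemma 3.1 of Ref. [13], which states the following. Let $f_R$ be a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on an interval, with $f_R'\ge Rf_R/\sum_{i<R}f_i$. Then there is a point below which $f_R$ decays exponentially in $R$, and above which $\lim f_R>0$.

Applied to $f_R=e^{Ct}u_R$, this shows that $u_R$ decays exponentially for $m<m_c(t)$. Hence $\xi<\infty$ there.

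Conversely, if $\xi<\infty$, then (9) verifies the hypothesis of Lemma 3 for some $R$. By continuity the hypothesis also holds at slightly larger $m$, so $m_0<m_c(t)$. ∎

**Proof of Theorem 1(c).** Order the sites lexicographically. Let $w_k$ be the supremum over $x,y$ of the probability that there is a finite set of at least $k$ sites, connected by open edges, with first site $x$ and last site $y$. Then $w_k\le v_k\le(2k+1)^{2d}w_k$.

Given two such events, translate the second by an even vector so that its first site is $y+e_1$ or $y+2e_1$. The two sets are then disjoint, and at most two edges join them. Thus $w_{k+k'}\ge c_1^2w_kw_{k'}$, and the limit defining $s$ exists. The bound $a_j\le v_{2j}$ gives $s\ge\xi$. For $m_0<m_c(t)$, Lemma 3 gives $s<\infty$.

Let $Z^\pm$ be the size of the largest cluster of sign $\pm$, and put $s^\pm=s(t,\pm m_0)$. We first use the usual extreme-value argument [15]. For large $L$ and $k\le L/4$, finite range gives $\mathbb P(Z^+\ge k)\le Vv_k$. The box also contains of order $V/(k+n)^d$ independent cubes, each holding a cluster of at least $k$ sites with probability at least $v_k$.

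Taking $k=(1\pm\delta)\,d\,s^+\ln L$ shows that $Z^+/\ln L\to d\,s^+$ in probability. The tail bound, together with $Z^+\le V$, gives convergence in mean. The same holds for $Z^-$.

To determine the sign of the largest cluster, apply (3) and (4) to the event $\{|\mathcal C_x|\ge k\}$. They give $\partial_m\ln\ln(1/P)\le-e^{-Ct}$. Integrating from $-m_0$ to $m_0$ and letting $k\to\infty$, we find
$$
s^+\ge s^-\exp\!\big(2m_0e^{-Ct}\big)>s^- .
$$
The largest cluster is therefore a plus cluster with probability tending to one, and (8) follows. ∎

**Proof of Theorem 1(d).** The critical free Gibbs state on $\mathbb Z^d$ is invariant under each half-sweep. Given its odd spins, its even spins are independent with means at most $m^*=\tanh(2d\beta_c)$. The process started at $m^*$ therefore dominates the stationary one. By the Edwards–Sokal coupling [2],
$$
\mathbb P_{m^*}(0\leftrightarrow x)\ge\tfrac12\langle S_0S_x\rangle_{\beta_c}.
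$$
The right side is not summable over $x$ [16]. By (9), $\xi(t,m^*)=\infty$, and part (b) gives $m_c(t)\le m^*$. ∎

**Proof of Theorem 2.** We use the theorem of Köhler-Schindler and Tassion [17, Theorem 1 and Comment 1]. It concerns positively associated planar percolation with the symmetries of a square lattice. The probability of crossing a rectangle the long way is at least $\psi$ of the probability of crossing it the short way. Here $\psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio. We apply this to the dual of the open edges, which is positively associated and invariant under the symmetries of $2\mathbb Z^2$.

(a) Set $m=0$, with any allowed $q$. A horizontal plus crossing of $\Lambda_R$ excludes a vertical minus crossing, and the two have equal probability. A dual crossing therefore has probability at least $1/2$. The theorem just quoted and positive association then give a dual circuit in $\Lambda_{2R}\setminus\Lambda_R$ with probability at least $c$.

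These circuits are independent for $R=8^in$, $i\ge0$. Hence $1-\mathbb P(\mathcal A_R)\ge c$ and $u_R\le C(n/R)^\alpha$ for some $\alpha=\alpha(\beta)\in(0,1)$.

Let $\Gamma\ge n$ be any number such that
$$
\mathcal I\le\Gamma\,\partial_q\mathbb P(\mathcal A_R) \tag{10}
$$
for all $R\ge Cn$, all $0\le m\le1/2$ and all allowed $q$. By (3), we may take $\Gamma=e^{Ct}$. At $m=0$, Eq. (5) gives $\partial_q\ln\mathbb P(\mathcal A_R)\ge cR^\alpha/\Gamma^4$. Integrating from $q_0+\Delta$ to $q_0+2\Delta$,
$$
\mathbb P_{0,\,q_0+\Delta}(\mathcal A_R)\le\exp(-cR^\alpha/\Gamma^4).
$$
This is below $\delta_2$ for an even $R\le C\Gamma^{4/\alpha}$.

We now trade bond density for initial magnetization. Since $\partial_m\mathbb P(\mathcal A_R)\le\Gamma\,\partial_q\mathbb P(\mathcal A_R)$, the probability does not increase along the segment from $(m,q)=(0,q_0+\Delta)$ to $(\Delta/\Gamma,q_0)$. Lemma 3 thus applies at $q=q_0$ for every $m\le\Delta/\Gamma$. We conclude that
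$$
m_c(t)>\Delta/\Gamma,\qquad s\le C\,\Gamma^{8/\alpha}\quad\text{for }m_0\le\Delta/\Gamma. \tag{11}
$$

(b) For $m_0>m_c(t)$, large rectangles of any fixed shape are crossed the long way by open paths with probability tending to one. Otherwise the dual would cross them the short way with probability bounded below along a sequence of scales. By Ref. [17], there would be infinitely many independent chances of a dual circuit around the origin, each bounded below. This contradicts percolation.

Divide the box into $k\times k$ nearly equal squares, with $k$ large and fixed. With probability tending to one, every pair of adjacent squares is crossed the long way. These crossings belong to one plus cluster, which runs along every row and every column of squares. Every other cluster has diameter less than $3L/k$. It cannot span, and it has at most $CV/k^2$ sites.

On this event, the spanning cluster contains every site connected inside the box to distance $3L/k$. Hence $\liminf\mathbb EZ^+/V\ge\rho-C/k$ for every $k$.

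On the other hand, for fixed $j$, $Z^+$ is at most $(2j+1)^2$ plus the number of sites connected to distance $j$. That number obeys the law of large numbers, by finite range. Letting $j\to\infty$ shows that $Z^+/V\to\rho$ in probability. Both $\Omega$ and $\Omega'$ therefore tend to $\rho$. ∎

**Proof of Theorem 3.** Lubetzky and Sly [18] proved that the critical Gibbs measure in a box of side of order $\ell$, with any boundary spins, satisfies
$$
\mathrm{Var}\,g\le\ell^C\sum_x\mathbb E\,\mathrm{Var}_xg,
$$
where $\mathrm{Var}_x$ is the variance in the spin at $x$ given the others. We transfer this to alternating updates (compare Ref. [19]).

Suppose $g$ depends on one sublattice only, and let $\Pi g$ be its conditional average over that sublattice. Each of the $O(\ell^2)$ terms in the sum is at most $\mathrm{Var}\,g-\mathrm{Var}\,\Pi g$. Every half-sweep after the first thus contracts the variance by a factor $1-\ell^{-C}$. All configurations have equilibrium probability at least $e^{-C\ell^2}$, so $t_\ell\le\ell^{z_+}$ for some $z_+$.

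(a) Let $G_\ell$ be the following increasing event. There is an open circuit in $\Lambda_{2\ell}\setminus\Lambda_\ell$ surrounding $\Lambda_\ell$, and at least $c\,\ell^{15/8}$ sites of $\Lambda_{\ell/2}$ are connected to it inside $\Lambda_{2\ell}$. We claim that, in equilibrium in $\Lambda_{4\ell}$ with minus boundary spins, $G_\ell$ has probability at least a constant, which we call $2c_0$.

Two facts about the critical Fortuin–Kasteleyn model are needed. First, primal and dual crossings of rectangles of fixed shape have probabilities bounded below, uniformly in the boundary conditions [20]. Second, the center of a wired box of radius $r$ is connected to its boundary with probability $\asymp r^{-1/8}$ [20,21].

By the first fact, with probability at least $c$ there are both a dual circuit in $\Lambda_{4\ell}\setminus\Lambda_{3\ell}$ and a primal circuit in $\Lambda_{2\ell}\setminus\Lambda_\ell$. Condition on the outermost such primal circuit and on the edges outside it. Its interior is then wired.

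By the second fact, each site of $\Lambda_{\ell/2}$ is connected to the circuit with probability at least $c\,\ell^{-1/8}$. Two sites $x,y$ are both connected to it with probability at most $C|x-y|^{-1/4}$. The number of connected sites thus has mean at least $c\,\ell^{15/8}$ and second moment at most $C\ell^{15/4}$. The Paley–Zygmund inequality gives the required mass with probability at least $c$. Finally, the dual circuit separates this cluster from the boundary, so its sign is plus with probability $1/2$. The claim follows.

The true process dominates the process in $\Lambda_{4\ell}$ with minus boundary spins and an all-minus start. Hence $\mathbb P(G_\ell)\ge c_0$ for $t\ge t_\ell$.

Translate $G_\ell$ by successive multiples of $2\ell e_1$. Consecutive circuits intersect, because their interiors overlap and neither contains the other. With probability at least $c_0^{\,j}$, a chain of $j$ translates produces a cluster of length at least $2j\ell$ and mass at least $c\,j\ell^{15/8}$. Taking $j$ of order $L/\ell$ bounds $P_L$, and hence $\xi$. Letting $j\to\infty$ bounds $s$.

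(b) By (11), it suffices to prove (10) with $\Gamma=\exp(Ct^b)$. We may assume that $t$ is large. Take $\ell$ of order $t^{1/(z_++1)}$, and call the last $2t_\ell$ half-sweeps *late*. By Lemmas 1 and 2, the late updates and the marks contribute at most $e^{Ct_\ell}\partial_q\mathbb P(\mathcal A_R)$ to $\mathcal I$.

Consider an earlier update $(k,x)$. Let $Y$ consist of the late update variables and the marks within distance $Cn$ of $x$. Arrange $O(n/\ell)$ translates of $G_\ell$ in a ring around $x+\Lambda_{n+1}$. Evaluate each translate using the process in its own box, with minus boundary spins, started from all minus at the beginning of the late period.

Their intersection $G$ is an increasing event determined by $Y$, and $\mathbb P(G)\ge e^{-Cn/\ell}$. Whatever the earlier variables are, $G$ produces an open circuit around all the edges that the update $(k,x)$ can affect.

On $G$, this update is not pivotal for $\mathcal A_R$. Indeed, a connecting path can be rerouted along the circuit. If the path starts or ends inside the circuit, then the circuit itself meets $\Lambda_R$ or $\partial\Lambda_{2R}$, respectively, since $R\ge Cn$.

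Fix all variables except $Y$ and $U_{k,x}$. Let $a^\pm$ be the conditional probability of $\mathcal A_R$ when the outcome of the update is forced to $\pm1$. Harris's inequality gives $a^-\ge a^+\mathbb P(G)$, so
$$
a^+-a^-\le a^+(1-a^-)\le e^{Cn/\ell}\,a^-(1-a^-).
$$
By the Efron–Stein inequality [11], $a^-(1-a^-)$ is at most the conditional mean number of pivotal variables in $Y$, with the outcome forced to $-1$. That outcome occurs by itself with conditional probability at least $\min(\varepsilon,1/4)$, so removing the forcing costs a constant factor.

Each late variable or mark belongs to $Y$ for at most $Cn^3$ updates $(k,x)$. Summing over the updates,
$$
\mathcal I\le Cn^3e^{C(n/\ell+t_\ell)}\,\partial_q\mathbb P(\mathcal A_R)\le e^{Ct^b}\,\partial_q\mathbb P(\mathcal A_R).
$$
This is (10) with the required $\Gamma$. ∎

We can now compare these results with Eq. (1). The magnetization does not depend on $L$ once $L>4t$, and Lemma 1 gives $M\ge m_0e^{-Ct}$. In two dimensions, at every time and for all sufficiently small $m_0$, both $\Omega/M$ and $\Omega'/M$ therefore tend to zero. The two kinds of order parameter cannot obey a common short-time law.

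With $z=2$, the first form in (1) makes $-\ln\Omega$ of order $L^2/t$. Equation (6) gives instead
$$
-\ln\Omega\le C(L+t)+\ln(1/m_0).
$$
That form thus fails for $t\ll L$, in every dimension and for every fixed $m_0>0$. This does not conflict with the data of Ref. [3], whose fitting windows for $\Omega$ all begin at $t\ge L/8$.

At fixed $t$, and with $B$ and $\eta$ tending to positive limits, the second form in (1) makes $\Omega'$ a negative power of $L$. For the two-dimensional fits this power is about $L^{-1.4}$. The true behavior in two dimensions is $L^{-2}\ln L$ below $m_c(t)$, and a positive constant above it.

If one assumes the expected scaling $t_\ell\asymp\ell^z$, Theorem 3 gives more:
$$
P_L\ge\exp\!\big[-C(L^z/t)^{1/z}\big],\qquad s\ge c\,t^{15/(8z)} .
$$
Under this assumption, the spanning probability is much larger than $e^{-\tau/t}$ throughout the range $1\ll t\ll L^z$.

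## IV. Conclusions

At each finite time, droplets have a sharp percolation threshold in the initial magnetization. Below it, $\Omega$ is exponentially small in $L$ and $\Omega'$ is of order $\ln L/L^d$, as given by Eqs. (7) and (8). To leading order, time enters these laws only through a length $\xi$ and a mass $s$, neither of which depends on $L$. In two dimensions at $T_c$, the threshold satisfies
$$
e^{-Ct^b}<m_c(t)\le\tanh(4\beta_c)=\tfrac{2\sqrt2}{3},
$$
so both phases occur at every time.

The proofs are for checkerboard updates and independent initial spins. Their constants are not precise enough to place a given value, such as $m_0=0.02$, on one side of the threshold. In three dimensions Theorem 1 holds unconditionally, but we have not proved that $m_c(t)>0$ at $T_c$. In two dimensions we conjecture, in line with the dynamic scaling found in Ref. [4], that $\xi\asymp t^{1/z}$ and $s\asymp t^{15/(8z)}$ in the limit $m_0\to0$. A power-law upper bound on $\xi$ remains open.
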